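\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\set}[1]{{\lbrace #1 \rbrace}}
\newcommand{\br}[1]{{\langle #1 \rangle}}
\newcommand{\ck}{^{\vee}}
\newcommand{\g}{{\mathbf g}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\DF}{{\mathcal{DF}}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\pidown}{\pi_\downarrow}
\DeclareMathOperator{\Camb}{Camb}
\DeclareMathOperator{\DCamb}{DCamb}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cart}{Cart}

\begin{document}

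\title[Affine Cambrian frameworks by source-sink moves]{Cambrian frameworks of affine type by source-sink moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Reading and Speyer that, for an acyclic exchange matrix of affine type, the doubled Cambrian framework is a complete, exact, well-connected, polyhedral, simply connected reflection framework.
We show that the doubled Cambrian fan is the increasing union of the images of the ordinary Cambrian fan under the powers of one piecewise linear homeomorphism.
Every global property in the theorem, apart from completeness, then passes directly from the Cambrian framework to its double.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro sec}

For each acyclic exchange matrix $B$, the sortable elements of a Coxeter group give rise to a Cambrian fan and to a labeled graph called the Cambrian framework \cite{typefree,framework}.
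This framework models the whole exchange graph of the cluster algebra in finite type, but only part of it otherwise.
Reading and Speyer \cite{afframe} supplied the missing part in affine type by gluing on an antipodal copy of the Cambrian framework for $-B$.

This paper gives a short proof of their theorem.
Rather than analyze the locus where the two halves are glued, we move any finite collection of cones into one half.
The method is already visible in rank $2$.

Take $B=\begin{bsmallmatrix*}[r]0&2\\-2&0\end{bsmallmatrix*}$.
The maximal cones of the doubled fan form a two-sided sequence $\ldots,Y_{-1},Y_0,Y_1,\ldots$ in which consecutive cones are adjacent.
Here $Y_0$ is the positive quadrant and $Y_{-2}$ is the negative quadrant.
The Cambrian fan contributes the cones $Y_k$ with $k\ge-1$, and the antipodal half contributes those with $k\le-1$.
There is a piecewise linear homeomorphism $\tau$ of the plane that takes each $Y_k$ to $Y_{k-2}$.
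Thus a large power of $\tau^{-1}$ moves any finitely many cones into the Cambrian fan.
We will see that such a map exists in every affine type.

To state the results, let $W$ be the Coxeter group of the Cartan companion $\Cart(B)$ and let $c$ be the Coxeter element determined by $B$.
Write $\F_c$ for the Cambrian fan, $\DF_c=\F_c\cup(-\F_{c^{-1}})$ for the \newword{doubled Cambrian fan}, and $(\DCamb_c,\DC_c)$ for the \newword{doubled Cambrian framework}.
Our goal is the following result, which is \cite[Theorem~1.1]{afframe}.

\begin{theorem}\label{main}
For every acyclic exchange matrix $B$ whose Cartan companion is of affine type, $(\DCamb_c,\DC_c)$ is a reflection framework for $B$, and it is complete, exact, well-connected, polyhedral, and simply connected.
\end{theorem}

As in \cite{afframe}, general facts about frameworks (Theorem~\ref{cluster} below) turn this into a statement about cluster algebras.

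\begin{cor}\label{main cor}
For such $B$, the graph $\DCamb_c$ is isomorphic to the exchange graph of the cluster algebra with principal coefficients at $B$, the labels $\DC_c$ are the $\mathbf c$-vectors, and $\DF_c$ is the $\g$-vector fan.
\end{cor}

We deduce Theorem~\ref{main} from the next theorem, whose hypothesis holds in affine type.

\begin{theorem}\label{union}
Let $B$ be acyclic, and assume that every proper standard parabolic subgroup of $W$ is finite.
Then there is a homeomorphism $\tau$ of the ambient space of $\DF_c$ that permutes the cones of $\DF_c$, is linear on each of them, and satisfies
\[\F_c\subseteq\tau\F_c\subseteq\tau^2\F_c\subseteq\cdots\qquad\text{and}\qquad\bigcup_{m\ge0}\tau^m\F_c=\DF_c.\]
\end{theorem}

The fan property, connectedness, and well-connectedness can be tested on two cones at a time, and simple connectivity on one loop at a time.
Theorem~\ref{union} moves each test into the ordinary Cambrian framework, where the answer is known.
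Completeness takes one further paragraph, which uses the fact that the interior of an affine Tits cone is a half-space.

The proof in \cite{afframe} obtains the fan property from a four-case induction and two lemmas on faces of Cambrian cones.
It then computes the support of $\DF_c$, using aligned elements, reflection length, and a volume bound.
Well-connectedness and simple connectivity are derived from this computation, the latter by a general position argument.
None of these steps is needed here, and we invoke no result proved in \cite{afframe}.
Apart from standard facts on root systems, our inputs are earlier results from \cite{sort_camb,typefree,framework}, all of which also appear as background in \cite{afframe}.
The longer route does yield two things that are not part of Theorem~\ref{main} and that we do not reprove: the description of the support, and the fan property for arbitrary acyclic $B$.

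The map $\tau$ is not new.
It is a composition of the maps that transform $\g$-vectors under mutation of the initial seed \cite[Section~7]{ca4}, \cite{universal}, taken at sources or sinks.
Its ancestors are the piecewise linear reflections of \cite{ga,MRZ}, whose affine versions are central to \cite{affdenom}.
A single source-sink move is studied for finite Cambrian fans in \cite[Section~7]{camb_fan} and for sortable elements in \cite[Theorem~7.4]{typefree}.
Its effect on $\DF_c$ is recorded in \cite[Proposition~3.28]{afframe}, after the fan property has been proved, but is not used there.
The closest statement to Theorem~\ref{union} that we know is due to Reading, Rupel, and Stella \cite[Proposition~4.17]{affdomreg} (see the account in \cite[Section~4]{neigh}):
in affine type, iterating this composite mutation map eventually moves any point off the imaginary wall into the Tits cone.
That statement belongs to the theory built on Theorem~\ref{main}.
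Our contribution is to reverse the order, proving Theorem~\ref{union} directly from the recursion for sortable elements and deducing Theorem~\ref{main} from it.

There are also representation-theoretic approaches.
Speyer and Thomas \cite{ST} build a complete reflection framework for every acyclic $B$ from exceptional sequences.
Qiu and Tang \cite{QT} show that squares and pentagons generate the fundamental group of the exchange graph of a Euclidean quiver.
We use neither representation theory nor scattering diagrams.

Section~\ref{background sec} collects the definitions and the quoted results.
Theorem~\ref{union} is proved in Section~\ref{move sec}, and Theorem~\ref{main} in Section~\ref{affine sec}.

\section{Background}\label{background sec}

\subsection{Reflection frameworks}\label{frame sec}

Let $B=[b_{ij}]$ be an $n\times n$ integer matrix with $d_ib_{ij}=-d_jb_{ji}$ for some positive numbers $d_i$.
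We assume that $B$ is \newword{acyclic}, and index it so that $b_{ij}\ge0$ for $i<j$.
Its \newword{Cartan companion} $\Cart(B)=[a_{ij}]$ has $a_{ii}=2$ and $a_{ij}=-|b_{ij}|$ for $i\neq j$.
Let $V$ be a real vector space with a basis of simple roots $\alpha_1,\ldots,\alpha_n$, and put $\alpha_i\ck=d_i^{-1}\alpha_i$.
Define three bilinear forms on $V$ by
\[K(\alpha_i\ck,\alpha_j)=a_{ij},\qquad\omega(\alpha_i\ck,\alpha_j)=b_{ij},\qquad
E(\alpha_i\ck,\alpha_j)=\begin{cases}1&\text{if }i=j,\\ \min(b_{ij},0)&\text{if }i\ne j.\end{cases}\]
The reflections $s_i(y)=y-K(\alpha_i\ck,y)\alpha_i$ form the set $S$ of simple generators of a Coxeter group $W$, which acts on $V$ and dually on $V^*$.
We write $\alpha_s$ for $\alpha_i$ when $s=s_i$.
By a \newword{root} we always mean a real root, that is, a $W$-image of a simple root.
Each root $\beta$ has a co-root $\beta\ck=2\beta/K(\beta,\beta)$ and a reflection in $W$, which fixes the hyperplane $\beta^\perp\subset V^*$ pointwise.
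The only roots proportional to $\beta$ are $\pm\beta$.

The matrix $B$ determines the Coxeter element $c=s_1\cdots s_n$.
Every Coxeter element of $W$ arises in this way from an acyclic exchange matrix with the same Cartan companion, and we write $\omega_c$ and $E_c$ for the corresponding forms.
The element $c^{-1}$ corresponds to $-B$, and
\begin{equation}\label{forms}
\omega_{c^{-1}}(\beta,\gamma)=-\omega_c(\beta,\gamma),\qquad E_{c^{-1}}(\beta,\gamma)=E_c(\gamma,\beta).
\end{equation}

A \newword{quasi-graph} is a simple graph in which half-edges, having only one endpoint, are also allowed.
Let $G$ be a connected quasi-graph in which the set $I(v)$ of edges and half-edges at each vertex $v$ has size $n$.
Give each pair $(v,e)$ with $e\in I(v)$ a label $C(v,e)\in V$, and let $C(v)$ be the set of labels at $v$.
Then $(G,C)$ is a \newword{reflection framework} for $B$ if the following conditions hold.

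\smallskip\noindent
\textbf{Base condition:} At some vertex, the labels are the simple roots.

\smallskip\noindent
\textbf{Root condition:} All labels are roots.

\smallskip\noindent
\textbf{Euler conditions:} For labels $\beta$ and $\gamma$ on different edges at a vertex $v$, we have $E(\beta,\gamma)=0$ if $\beta$ is positive and $\gamma$ is negative, and $E(\beta,\gamma)\le0$ if their signs agree.
Drawing an arrow $\beta\to\gamma$ for each such pair with $E(\beta,\gamma)\neq0$ produces no oriented cycle.

\smallskip\noindent
\textbf{Reflection condition:} Let $e$ join $v$ to $v'$, and write $C(v,e)=\pm\beta$, where $\beta$ is a positive root with reflection $t$.
For $\gamma\in C(v)$, put $\gamma'=t\gamma$ if $\omega(\beta\ck,\gamma)\ge0$ and $\gamma'=\gamma$ otherwise.
Then $\gamma'\in C(v')$.

\smallskip
Put $\Cone(v)=\set{x\in V^*:\br{x,\beta}\ge0\text{ for all }\beta\in C(v)}$.
The following is contained in \cite[Propositions~2.4 and~2.8 and Corollary~2.9]{framework}.

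\begin{proposition}\label{adjacent}
In a reflection framework, each $C(v)$ is a basis of $V$.
Thus $\Cone(v)$ is simplicial, and each $f\in I(v)$ corresponds to a facet of $\Cone(v)$ and to the ray opposite that facet.
If $e$ joins $v$ to $v'$, then $\Cone(v)\cap\Cone(v')$ is the facet corresponding to $e$ in both cones.
The rule $\gamma\mapsto\gamma'$ defines a bijection $\mu_e:I(v)\to I(v')$ that fixes $e$, and for $f\neq e$ the edges $f$ and $\mu_e(f)$ correspond to the same ray.
\end{proposition}

\subsection{Frameworks and cluster algebras}\label{global sec}

A reflection framework $(G,C)$ is \newword{complete} if it has no half-edges.
It is \newword{polyhedral} if the cones $\Cone(v)$ are pairwise distinct and are the maximal cones of a fan.
A polyhedral framework is \newword{well-connected} if any two vertices $v$ and $v'$ are joined by a path whose cones all have $\Cone(v)\cap\Cone(v')$ as a face.

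A \newword{rank-two cycle} is a cycle in $G$ whose successive edges satisfy $e_{i+1}=\mu_{e_i}(e_{i-1})$.
Let $\Sigma(G)$ be the complex obtained from the full edges of $G$ by attaching a $2$-cell along each rank-two cycle.
The framework is \newword{simply connected} if $\Sigma(G)$ is.

Finally, the framework is \newword{exact} if it is injective (distinct vertices have distinct label sets) and ample in the sense of \cite[Section~4]{framework}.
Polyhedral frameworks are clearly injective.
As in \cite{afframe}, ampleness enters only through the following result, which is \cite[Proposition~4.18]{framework}.

\begin{proposition}\label{ample}
Every simply connected framework is ample.
\end{proposition}

The next theorem, used only for Corollary~\ref{main cor}, is part of \cite[Theorems~3.25, 3.26, and~4.2 and Corollaries~4.4 and~4.6]{framework}.

\begin{theorem}\label{cluster}
A complete, exact reflection framework for $B$ is isomorphic to the exchange graph with principal coefficients at $B$, labeled by $\mathbf c$-vectors.
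If it is also polyhedral and well-connected, then its fan is the $\g$-vector fan.
\end{theorem}

\subsection{Cambrian frameworks}\label{camb sec}

We write $\ell$ for length and $\le$ for the right weak order on $W$, so that for $s\in S$ we have $v\ge s$ exactly when $\ell(sv)<\ell(v)$.
Let $W_\br{s}$ be the subgroup generated by $S\setminus\set{s}$, and let $V_\br{s}$ be the span of the corresponding simple roots.
A generator $s$ is \newword{initial} (or \newword{final}) in $c$ if some reduced word for $c$ begins (or ends) with $s$.
If $s$ is initial in $c$, then $sc$ is a Coxeter element of $W_\br{s}$, and $scs$ is a Coxeter element of $W$ in which $s$ is final.
The passage from $c$ to $scs$ is a \newword{source-sink move}.

The \newword{$c$-sortable elements} $v$ and their label sets $C_c(v)$ are determined by a recursion on rank and length \cite[Sections~2 and~5]{typefree}.
In the trivial group, the identity is sortable and has no labels.
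For any $s$ initial in $c$:
\begin{enumerate}
\item[(S1)] An element $v\not\ge s$ is $c$-sortable exactly when it is an $sc$-sortable element of $W_\br{s}$, and then $C_c(v)=C_{sc}(v)\cup\set{\alpha_s}$.
\item[(S2)] An element $v\ge s$ is $c$-sortable exactly when $sv$ is $scs$-sortable, and then $C_c(v)=sC_{scs}(sv)$.
\end{enumerate}
The quasi-graph $\Camb_c$ is the Hasse diagram of the weak order on $c$-sortable elements, made $n$-regular by adding half-edges.
We quote four results, each valid for every choice of $c$.
The first is part of \cite[Corollary~5.14]{framework}.

\begin{theorem}\label{camb good}
The sets $C_c(v)$ are the label sets of a polyhedral, well-connected, simply connected reflection framework $(\Camb_c,C_c)$ for $B$.
\end{theorem}

We write $\Cone_c(v)$ for the cones of this framework.
They and their faces form the \newword{Cambrian fan} $\F_c$.
Let $D=\set{x\in V^*:\br{x,\alpha_s}\ge0\text{ for all }s\in S}$, and call the cones $wD$, for $w\in W$, \newword{chambers}.
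The second result is \cite[Corollary~6.2 and Theorem~6.3]{typefree}.

\begin{theorem}\label{chambers}
For each $w\in W$ there is a largest $c$-sortable element $\pidown^c(w)$ weakly below $w$, and it is the unique $c$-sortable $v$ with $wD\subseteq\Cone_c(v)$.
In particular, $\F_c$ covers every chamber, and it covers $V^*$ when $W$ is finite.
\end{theorem}

The third result is a counterpart of (S1) for final letters.
It combines \cite[Propositions~3.13 and~5.1--5.3]{typefree}, where $u$ is the projection of $v$ to $W_\br{s}$.

\begin{proposition}\label{final}
If $s$ is final in $c$ and $v\ge s$ is $c$-sortable, then $C_c(v)=C_{cs}(u)\cup\set{-\alpha_s}$ for some $cs$-sortable element $u$ of $W_\br{s}$.
\end{proposition}

The fourth result concerns finite groups only.

\begin{proposition}\label{finite}
If $W$ is finite, then $\F_c=-\F_{c^{-1}}$.
\end{proposition}

Indeed, if $w_0$ is the longest element, \cite[Proposition~1.3]{sort_camb} says that $w\mapsto ww_0$ takes the fibers of $\pidown^c$ to the fibers of $\pidown^{c^{-1}}$.
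Since $ww_0D=-wD$, Theorem~\ref{chambers} translates this into Proposition~\ref{finite}.

\subsection{The doubled Cambrian framework}\label{double sec}

Define three sets of $n$-dimensional simplicial cones:
\[\cP_c=\set{\Cone_c(v):v\text{ is $c$-sortable}},\qquad\cN_c=-\cP_{c^{-1}},\qquad\cM_c=\cP_c\cup\cN_c.\]
Then $\DF_c$ consists of the cones in $\cM_c$ and their faces.
We identify the vertices of $\Camb_c$ with the cones in $\cP_c$.
Let $-\Camb_{c^{-1}}$ be a copy of $\Camb_{c^{-1}}$ with every label negated, so that its vertices are the cones in $\cN_c$.
In both quasi-graphs, the labels at a cone are the roots that are inward normals to its facets.

The labeled quasi-graph $(\DCamb_c,\DC_c)$ of \cite{afframe} is the union of $\Camb_c$ and $-\Camb_{c^{-1}}$ on the vertex set $\cM_c$.
At a vertex common to both, edges with equal labels are identified, and the resulting edge is full if it is full in at least one of the two.
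This quasi-graph is also described in \cite{afframe} as the dual graph of $\DF_c$.
Proposition~\ref{complete} will confirm that the two descriptions agree in affine type.

\section{Source-sink moves}\label{move sec}

In this section we prove Theorem~\ref{union}.
We assume throughout that $W_\br{s}$ is finite for each $s\in S$.

\subsection{A single move}\label{single sec}

Fix $s\in S$, and let $H^+$ and $H^-$ be the half-spaces of $V^*$ defined by $\br{x,\alpha_s}\ge0$ and $\br{x,\alpha_s}\le0$.
Let $r_s$ be the linear involution of $V^*$ that negates $\br{x,\alpha_s}$ and preserves the restriction of $x$ to $V_\br{s}$.
Both $r_s$ and $s$ fix $\alpha_s^\perp$ pointwise and exchange $H^+$ with $H^-$.
Therefore
\[\eta_s(x)=\begin{cases}r_sx&\text{if }x\in H^+,\\ sx&\text{if }x\in H^-\end{cases}\]
defines a homeomorphism of $V^*$.
Its inverse acts by $s$ on $H^+$ and by $r_s$ on $H^-$, so
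\begin{equation}\label{inverse}
\eta_s^{-1}(x)=-\eta_s(-x).
\end{equation}

We say that a homeomorphism of $V^*$ \newword{carries} a cone $Y$ to a cone $Z$ if it agrees on $Y$ with an invertible linear map taking $Y$ onto $Z$.
For a cone $X$ in $(V_\br{s})^*$, let $X^\pm$ be the set of points of $H^\pm$ whose restriction to $V_\br{s}$ lies in $X$.
Then $\eta_s$ carries $X^+$ to $X^-$.

\begin{lemma}\label{move}
Let $s$ be initial in $c$, let $c'=scs$, and let $v$ be $c$-sortable.
\begin{enumerate}
\item\label{shorten} If $v\ge s$, then $\eta_s$ carries $\Cone_c(v)$ to $\Cone_{c'}(sv)$.
\item\label{cross} If $v\not\ge s$, then $\eta_s$ carries $\Cone_c(v)$ to a cone in $\cN_{c'}$.
\item\label{stay P} The map $\eta_s^{-1}$ carries each cone in $\cP_{c'}$ to a cone in $\cP_c$.
\item\label{stay N} The map $\eta_s$ carries each cone in $\cN_c$ to a cone in $\cN_{c'}$.
\end{enumerate}
\end{lemma}

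\begin{proof}
By (S1), the cones $\Cone_c(v)$ with $v\not\ge s$ are exactly the cones $X^+$ with $X\in\cP_{sc}$.
Since $W_\br{s}$ is finite, they cover $H^+$ by Theorem~\ref{chambers}.
The Cambrian framework is polyhedral, so the interior of any other $\Cone_c(v)$ misses all of these cones.
Hence $\Cone_c(v)\subseteq H^-$ when $v\ge s$.
On $H^-$ the map $\eta_s$ acts as $s$, so (S2) gives~\eqref{shorten}.

For \eqref{cross}, write $\Cone_c(v)=X^+$ with $X\in\cP_{sc}$.
Proposition~\ref{finite}, applied to $W_\br{s}$, says that $-X\in\cP_{(sc)^{-1}}$.
The letter $s$ is initial in $(c')^{-1}$, and $s(c')^{-1}=(sc)^{-1}$, so $(-X)^+\in\cP_{(c')^{-1}}$ by (S1).
The negative of $(-X)^+$ is $X^-=\eta_s(X^+)$, which is therefore in $\cN_{c'}$.

For \eqref{stay P}, let $u$ be $c'$-sortable.
If $u\not\ge s$, then $su\ge s$ and $su$ is $c$-sortable by (S2), so \eqref{shorten} shows that $\eta_s^{-1}$ carries $\Cone_{c'}(u)$ to $\Cone_c(su)$.
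If $u\ge s$, then, because $s$ is final in $c'$ and $c's=sc$, Proposition~\ref{final} says that $\Cone_{c'}(u)=X^-$ for some $X\in\cP_{sc}$.
The map $\eta_s^{-1}$ carries this cone to $X^+\in\cP_c$.

Finally, apply \eqref{stay P} with $(c')^{-1}$ in place of $c$.
It says that $\eta_s^{-1}$ carries each cone in $\cP_{c^{-1}}$ to a cone in $\cP_{(c')^{-1}}$.
By \eqref{inverse}, this is \eqref{stay N}.
\end{proof}

\subsection{Iterating the moves}\label{iterate sec}

Recall that $c=s_1\cdots s_n$, and define
\[\tau=\tau_c=\eta_{s_n}\circ\cdots\circ\eta_{s_2}\circ\eta_{s_1}.\]

\begin{proof}[Proof of Theorem~\ref{union}]
Extend the sequence $s_1,\ldots,s_n$ periodically, and put $c_0=c$ and $c_k=s_kc_{k-1}s_k$.
Then $s_k$ is initial in $c_{k-1}$, and $c_n=c$.
By parts \eqref{shorten}, \eqref{cross}, and \eqref{stay N} of Lemma~\ref{move}, the map $\eta_{s_k}$ carries each cone in $\cM_{c_{k-1}}$ to a cone in $\cM_{c_k}$.
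Thus $\tau_c$ carries each cone in $\cM_c$ to a cone in $\cM_c$.

Follow a cone $\Cone_c(v)$ as $\eta_{s_1},\eta_{s_2},\ldots$ are applied in turn.
As long as part~\eqref{shorten} applies, each step shortens the sortable element indexing the cone.
So part~\eqref{cross} applies at some step $k\le\ell(v)+1$, and the cone enters $\cN_{c_k}$.
Part~\eqref{stay N} keeps it in $\cN_{c_j}$ for all $j\ge k$, and does the same for a cone that starts in $\cN_c$.
Hence $\tau_c\,\cN_c\subseteq\cN_c$, and every $Y\in\cM_c$ has $\tau_c^mY\in\cN_c$ for some $m\ge0$.

All of this holds equally for $c^{-1}=s_n\cdots s_1$.
By \eqref{inverse}, we have $\tau^{-1}(x)=-\tau_{c^{-1}}(-x)$, and negation takes $\cM_{c^{-1}}$ to $\cM_c$ and $\cN_{c^{-1}}$ to $\cP_c$.
Therefore $\tau^{-1}$ also carries each cone in $\cM_c$ to a cone in $\cM_c$, we have $\tau^{-1}\cP_c\subseteq\cP_c$, and every $Y\in\cM_c$ has $\tau^{-m}Y\in\cP_c$ for some $m\ge0$.
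Passing to faces gives the theorem.
\end{proof}

We will use the theorem in the following form:
\begin{equation}\label{absorb}
\text{for each finite subset $\mathcal Y\subseteq\cM_c$, there is an $m\ge0$ with $\tau^{-m}\mathcal Y\subseteq\cP_c$.}
\end{equation}

\begin{cor}\label{fan}
The collection $\DF_c$ is a simplicial fan, and $\tau$ permutes its cones, preserving dimensions and face relations.
\end{cor}

\begin{proof}
Given $Y,Z\in\cM_c$, choose $m$ so that $\tau^{-m}Y$ and $\tau^{-m}Z$ lie in $\cP_c$.
These two cones meet in a common face $F$, because $\F_c$ is a fan.
The bijection $\tau^m$ is linear on each of them, so $Y\cap Z=\tau^mF$ is a face of both $Y$ and $Z$.
The second assertion holds because $\tau$ is bijective and linear on each cone.
\end{proof}

\section{Affine type}\label{affine sec}

We now assume that $\Cart(B)$ is of affine type, and use two standard facts \cite[Chapter~4 and Proposition~5.8]{Kac}.
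First, each $W_\br{s}$ is finite, so Section~\ref{move sec} applies.
Second, the kernel of $K$ is spanned by a vector $\delta$ such that the chambers cover the open half-space $\set{x\in V^*:\br{x,\delta}>0}$.
No root $\beta$ is proportional to $\delta$, since $K(\beta,\beta)>0$.

\subsection{Completeness and the framework conditions}\label{complete sec}

\begin{lemma}\label{two}
Each $(n-1)$-dimensional cone $F$ of $\DF_c$ is a face of exactly two cones in $\cM_c$.
These two cones are both in $\cP_c$ or both in $\cN_c$.
\end{lemma}

\begin{proof}
The cone $F$ spans $\beta^\perp$ for some root $\beta$.
Since $\DF_c$ is a fan, at most one cone in $\cM_c$ on each side of $\beta^\perp$ has $F$ as a face.
Since $\beta^\perp\neq\delta^\perp$, there is a point $x$ in the relative interior of $F$ with $\br{x,\delta}\neq0$.
Replacing $c$ by $c^{-1}$ and negating all cones if necessary, we may assume that $\br{x,\delta}>0$.
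Then $x$ lies in some chamber $wD$.
It also lies in $twD$, where $t$ is the reflection in $\beta^\perp$.
By Theorem~\ref{chambers}, there are cones $Y\supseteq wD$ and $Z\supseteq twD$ in $\cP_c$.
Both contain $x$, so both have $F$ as a face, by the fan property.
In particular, $Y$ lies on one side of $\beta^\perp$, so it cannot contain both $wD$ and $twD$.
Thus $Y\neq Z$.
\end{proof}

\begin{proposition}\label{complete}
The quasi-graph $\DCamb_c$ is the dual graph of $\DF_c$, and $\Camb_c$ is, apart from half-edges, the subgraph induced on $\cP_c$.
The pair $(\DCamb_c,\DC_c)$ is a complete, polyhedral reflection framework for $B$.
\end{proposition}

\begin{proof}
By Proposition~\ref{adjacent}, each full edge of $\Camb_c$ joins two cones that share the corresponding facet.
Conversely, suppose two distinct cones in $\cP_c$ share a facet.
No third cone has that facet, so the well-connectedness of $\Camb_c$ forces the two cones to be adjacent in $\Camb_c$.
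The same holds for $-\Camb_{c^{-1}}$ and $\cN_c$.
By Lemma~\ref{two}, every facet of a cone in $\cM_c$ thus gives a full edge in $\Camb_c$ or in $-\Camb_{c^{-1}}$, joining the two cones that have this facet.
This proves the first sentence, and shows that $\DCamb_c$ is simple and $n$-regular, with no half-edges.

By Corollary~\ref{fan}, $\tau$ acts as an automorphism of the graph $\DCamb_c$.
By \eqref{absorb}, a power of $\tau$ moves any two vertices into the connected subgraph $\Camb_c$.
Hence $\DCamb_c$ is connected.

The Base condition is inherited from $\Camb_c$.
Each remaining condition concerns a single vertex or a single edge, so it is enough to check it in $\Camb_c$ and in $-\Camb_{c^{-1}}$.
For $\Camb_c$ this is Theorem~\ref{camb good}.
For $-\Camb_{c^{-1}}$ we apply the same theorem to $c^{-1}$ and make the same routine sign check as in \cite{afframe}.
The negative of a root is a root.
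By \eqref{forms}, we have $E_c(-\beta,-\gamma)=E_{c^{-1}}(\gamma,\beta)$.
Thus negation swaps the positive and negative labels, transposes the Euler form, and reverses all arrows, which preserves the Euler conditions.
In the Reflection condition, negation does not change the positive root $\beta$ attached to an edge.
Since $\omega_c(\beta\ck,-\gamma)=\omega_{c^{-1}}(\beta\ck,\gamma)$, the label $-\gamma$ is reflected exactly when $\gamma$ is.

So $(\DCamb_c,\DC_c)$ is a complete reflection framework.
Its vertices are the cones in $\cM_c$, so it is polyhedral by Corollary~\ref{fan}.
\end{proof}

\subsection{Well-connectedness}\label{well sec}

\begin{proposition}\label{well}
The framework $(\DCamb_c,\DC_c)$ is well-connected.
\end{proposition}

\begin{proof}
Let $Y,Z\in\cM_c$ meet in the face $F$.
By \eqref{absorb}, choose $m$ so that $\tau^{-m}Y$ and $\tau^{-m}Z$ are in $\cP_c$.
Their intersection is $\tau^{-m}F$, so Theorem~\ref{camb good} joins them by a path in $\Camb_c$ whose cones all have $\tau^{-m}F$ as a face.
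The image of this path under $\tau^m$ joins $Y$ to $Z$ through cones that have $F$ as a face.
\end{proof}

\subsection{Simple connectivity}\label{simply sec}

\begin{proposition}\label{simply}
The framework $(\DCamb_c,\DC_c)$ is simply connected.
\end{proposition}

\begin{proof}
Proposition~\ref{adjacent} describes the maps $\mu_e$ of $\DCamb_c$ purely in terms of the face relations of $\DF_c$, and $\tau$ preserves these relations.
Hence $\tau$ permutes the rank-two cycles and extends to an automorphism of the complex $\Sigma=\Sigma(\DCamb_c)$.
The labels of $\Camb_c$ agree with those of $\DCamb_c$, so every rank-two cycle of $\Camb_c$ is one of $\DCamb_c$.
That is, $\Sigma(\Camb_c)$ is a subcomplex of $\Sigma$.

Any loop in $\Sigma$ is homotopic to a closed path $p$ in $\DCamb_c$, which visits finitely many vertices.
By \eqref{absorb} and Proposition~\ref{complete}, the path $\tau^{-m}p$ lies in $\Camb_c$ for some $m$.
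By Theorem~\ref{camb good}, it is contractible in $\Sigma(\Camb_c)$, and hence in $\Sigma$.
Applying $\tau^m$ shows that $p$ is contractible in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{complete}, \ref{well}, and~\ref{simply} give every assertion except exactness.
The framework is injective because it is polyhedral, and it is ample by Proposition~\ref{ample}, so it is exact.
\end{proof}

Corollary~\ref{main cor} now follows from Theorem~\ref{cluster}.

\begin{remark}\label{where}
Beyond the finiteness of the groups $W_\br{s}$, the affine hypothesis was used only in Lemma~\ref{two}.
Some such further hypothesis is needed.
The matrix of \cite[Example~3.36]{afframe} satisfies the hypothesis of Theorem~\ref{union}, but its doubled Cambrian framework is not complete.
\end{remark}

\end{document}
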